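\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Perf}{Perf}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cExt}{\mathcal{E}xt}
\newcommand{\Db}[1]{D^b(\mathrm{coh}(#1))}
\newcommand{\DR}{D^b(\mathrm{mod}\text{-}R)}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\newcommand{\fp}{\mathfrak{p}}

\title{Kawamata's semi-orthogonal decomposition via a perfect kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Kawamata's theorem on semi-orthogonal decompositions for
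Gorenstein projective varieties.
The saturatedness of the complement is read off from the kernel of the projection functor,
and no representability theorem is quoted.
\end{abstract}

\maketitle

14F08, 18G80, 14B05

\tableofcontents

\section{Introduction}

For a smooth projective variety $X$, the category $\Db{X}$ is saturated: its cohomological functors
of finite type are representable (\cite{BvdB}).
When $X$ is singular, one looks for a semi-orthogonal decomposition (SOD) in which one component
accounts for the singularities and the other behaves as in the smooth case.
Kawamata gave a criterion for the existence of such an SOD, and applied it to $3$-folds with an
ordinary double point (ODP) (\cite{Kawamata}).
The subject was developed further in \cite{KPS} and \cite{KS}.

The substantial part of the criterion is the saturatedness of the complement, and the proofs known to us
all rest on general representability theorems.
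The original one follows \cite{BvdB} Theorem A.1.
It embeds the complement in a compactly generated category, extends the given functor by a Kan extension,
applies Brown representability, and returns to bounded coherent complexes by Beilinson's theorem.
The argument of \cite{KPS} \S2.2 is shorter and applies to any component of $\Db{X}$,
but it starts from Neeman's theorem (\cite{Neeman}), which already gives the representability on the
whole of $\Db{X}$.
One can also combine Rouquier's theorem on the existence of a strong generator (\cite{Rouquier})
with \cite{BvdB} Theorem 1.3.

In this paper these theorems are replaced by two observations.
First, the projection to the complement has an explicit kernel $K$ on $X \times X$, and $K$ is perfect because
its restrictions to the fibers lie in the complement.
Second, an integral functor with a perfect kernel makes every functor of finite type representable.
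For a line bundle $\cO_X(a) \boxtimes \cO_X(a)$ this is Serre duality, and the Yoneda lemma allows us to
pass to cones.
The argument takes finitely many cones and no limits, and it treats covariant and contravariant functors
at the same time.

\vskip 1pc

The second observation is proved in \S2, and a lemma on the triangulated category of singularities
$\Dsg(X)$ in \S3.
In \S4 we obtain the main theorem of \cite{Kawamata} under its original hypotheses:

\begin{Thm}[= Theorem~\ref{main}]
On a Gorenstein projective variety $X$, let $F$ be a coherent sheaf which is perfect, has no higher
self-extensions, and is flat over $R = \End(F)$.
Suppose that the subcategory $T$ generated by $F$ contains a maximal Cohen-Macaulay sheaf
generating $\Dsg(X)$.
Then $\Db{X} = \langle T^{\perp}, T \rangle$ with $T \cong \DR$, and $T^{\perp}$ is a two-sided saturated
category of perfect complexes.
\end{Thm}

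The application to $3$-folds also becomes shorter.
In \S5 we derive it from two local $\Ext^1$ groups, without Kn\"orrer periodicity or the cohomology of the
quadric cone:

\begin{Thm}[= Theorem~\ref{ODP}]
Let $X$ be a projective $3$-fold whose only singularity is a non-$\mathbf{Q}$-factorial ODP.
Let $L_1,L_2$ be the direct images of invertible sheaves on a small resolution which have degrees $-1,1$ on the
exceptional curve, and suppose that $R\Gamma(X,\cHom(L_i,L_j)) \cong k^{\delta_{ij}}$.
Then the preceding theorem applies, with an algebra $R$ of dimension $4$.
\end{Thm}

The ingredients have the following sources.
The closest work is Kuznetsov's.
He constructed kernels of projection functors in general (\cite{BaseChange} Theorem 7.1), and expressed the
smoothness of a component by the perfectness of its kernel (\cite{Simultaneous} \S2.2).
There smoothness is tested on the fibers of a family, and saturatedness is deduced from it through a strong
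generator and \cite{BvdB} Theorem 1.3.
Our formula for $K$ is the usual one for twist functors (\cite{ST}, \cite{DW}).
The reduction of a kernel to exterior products goes back to Beilinson and Kontsevich (see \cite{BvdB} \S3).
Lemma~\ref{Freyd} belongs to Freyd's theory of finitely presented functors (\cite{Freyd}; see also
\cite{Rouquier} \S4), and Lemma~\ref{stable} is a form of a result of Buchweitz and Orlov
(\cite{Buchweitz}, \cite{Orlov} Proposition 1.21).
Both lemmas are proved below.
What we contribute is the direct route from the hypotheses to a perfect kernel, and from there to
saturatedness.

As in \cite{Kawamata}, we work over an algebraically closed field $k$ of characteristic $0$.
Categories and functors are $k$-linear.

\section{Generators and representable functors}

A functor $H$ from a triangulated category to vector spaces, covariant or contravariant, is called
{\em cohomological} if it sends distinguished triangles to long exact sequences.
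It is of {\em finite type} if moreover $\sum_i \dim H(A[i]) < \infty$ for every $A$.
The category is {\em two-sided saturated} if the functors of finite type are, up to isomorphism,
exactly the representable ones $\Hom(B,-)$ and $h_B = \Hom(-,B)$.
We recall that $\Db{X}$ is {\em Karoubian}, i.e., its idempotents split, as is the bounded derived
category of any abelian category (\cite{BS}).

Let $Z$ be a projective variety with an ample invertible sheaf $\cO_Z(1)$.
By Serre's theorem, any $A \in \Db{Z}$ is represented by a complex $V$ of finite direct sums of the
$\cO_Z(a)$ which vanishes above the top cohomological degree of $A$.
We call $V$ a {\em resolution} of $A$, and write $V^{\ge -m}$ for the bounded subcomplex formed by its terms
of degree $\ge -m$.
The following is standard:

\begin{Lem}\label{truncation}
A morphism $E \to A$ from a perfect complex factors through $V^{\ge -m}$ for large $m$.
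In particular, any perfect complex is obtained from the $\cO_Z(a)$ by shifts, cones and direct summands.
\end{Lem}

\begin{proof}
The cone of $V^{\ge -m} \to A$ lies in degrees $< -m$, and
$R\Hom(E,-) = R\Gamma(Z,E^{\vee} \otimes^L -)$ raises degrees by a bounded amount.
Hence every morphism from $E$ to this cone vanishes for large $m$.
For the second assertion, take the identity of $E$.
\end{proof}

\begin{Lem}\label{Freyd}
Let $H$ be a cohomological functor on a Karoubian triangulated category.
If there is an exact sequence $H_1 \to H_2 \to H \to H_3 \to H_4$ of functors with the $H_i$ representable,
then $H$ is representable.
\end{Lem}

\begin{proof}
Passing to the opposite category if necessary, we may assume that $H_i = h_{A_i}$.
Take a triangle $B \to A_3 \to A_4 \to B[1]$.
Then $H$ is an extension of the cokernel of $h_{A_4[-1]} \to h_B$ by the cokernel of $h_{A_1} \to h_{A_2}$.
Representable functors are projective by the Yoneda lemma, so the horseshoe lemma gives an exact sequence
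\[
h_{B_1} \to h_{B_0} \to H \to 0.
\]
If $C$ is the cone of $B_1 \to B_0$, then $H$ is identified with the image of $h_{B_0} \to h_C$.
The element of $H(B_0)$ which defines the above surjection vanishes in $H(B_1)$, hence comes from $H(C)$.
The resulting morphism $h_C \to H$ is the identity on $H \subset h_C$.
Thus $H$ is a direct summand of $h_C$, and is represented by a direct summand of $C$.
\end{proof}

Let $X$ be a Gorenstein projective variety of dimension $n$, and let $p_1,p_2: X \times X \to X$ be the
projections.
For $K \in \Db{X \times X}$, we put
\[
\Theta_K(A) = Rp_{2*}(p_1^*A \otimes^L K).
\]
If $K$ is perfect, then $\Theta_K$ maps $\Db{X}$ to itself.

\begin{Prop}\label{kernel}
If $K$ is perfect and $H$ is a functor of finite type on $\Db{X}$, of either variance,
then $H\Theta_K$ is representable in $\Db{X}$.
\end{Prop}

\begin{proof}
Consider the perfect complexes $K$ for which the assertion holds for all $H$.
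This class is closed under shifts, and under direct summands because $\Db{X}$ is Karoubian.
It is closed under cones by Lemma~\ref{Freyd}, since a triangle of kernels gives a long exact sequence of
the functors $H\Theta_K$.
By Lemma~\ref{truncation} for $Z = X \times X$, it remains to treat $K = \cO_X(a) \boxtimes \cO_X(a)$.

The derived category of vector spaces is the category of graded vector spaces, so that
\[
\Theta_K(A) \cong R\Gamma(X,A(a)) \otimes_k \cO_X(a)
\cong \bigoplus_i \mathbb{H}^i(X,A(a)) \otimes_k \cO_X(a)[-i]
\]
functorially in $A$.
Put $U_i = H(\cO_X(a)[-i])$.
According as $H$ is covariant or contravariant, $H\Theta_K(A)$ is
\[
\begin{split}
\bigoplus_i \mathbb{H}^i(X,A(a)) \otimes U_i &\cong \bigoplus_i \Hom(\cO_X(-a)[-i],A) \otimes U_i,
\quad \text{or} \\
\bigoplus_i \mathbb{H}^i(X,A(a))^* \otimes U_i &\cong \bigoplus_i \Hom(A,\omega_X(-a)[n-i]) \otimes U_i,
\end{split}
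\]
where the second line is Serre duality.
Both functors are representable, because $\sum_i \dim U_i < \infty$.
\end{proof}

\begin{Rem}
For smooth $X$, we may take $K = \cO_{\Delta}$.
The proposition is then the saturatedness of $\Db{X}$ (\cite{BvdB} Theorem 1.1).
\end{Rem}

\section{Morphisms in the triangulated category of singularities}

Let $X$ be as above, and let $\Dsg(X) = \Db{X}/\Perf(X)$ be the Verdier quotient.
Since $X$ is Gorenstein, a maximal Cohen-Macaulay (MCM) sheaf $L$ satisfies $\cExt^i(L,\cO_X) = 0$ for $i > 0$.

\begin{Lem}\label{stable}
For an MCM sheaf $L$ and $A \in \Db{X}$, the natural map
\[
\Hom(L,A[p]) \to \Hom_{\Dsg(X)}(L,A[p])
\]
is bijective for all large $p$.
\end{Lem}

\begin{proof}
It is enough to treat the case where $p = 0$ and $A$ has a resolution $V$ in degrees $< -n$.
We have $\Ext^i(L,V^j) = H^i(X,\cHom(L,V^j)) = 0$ for $i > n$.
Hence, for all $m$,
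\begin{equation}\label{vanishing}
\Hom(L,V^{\ge -m}) = \Hom(L,V^{\ge -m}[1]) = 0.
\end{equation}
A morphism $L \to A$ which vanishes in $\Dsg(X)$ factors through a perfect complex, hence through some
$V^{\ge -m}$ by Lemma~\ref{truncation}.
It is therefore zero.

A morphism in $\Dsg(X)$ has the form $s^{-1}g$, where $g: L \to C$, and $s: A \to C$ is the cone of a morphism
$E \to A$ with $E$ perfect.
As $E \to A$ factors through some $V^{\ge -m}$, the morphism from $A$ to the cone of $V^{\ge -m} \to A$
factors through $s$.
So we may assume that $E = V^{\ge -m}$.
Then $g$ lifts to $A$ by (\ref{vanishing}).
\end{proof}

\section{Semi-orthogonal decomposition and the kernel of the projection}

For $F \in \Db{X}$, let $F^{\perp}$ consist of the $A \in \Db{X}$ with $R\Hom(F,A) = 0$.
The triangulated subcategory {\em generated} by $F$ is the left orthogonal $T = {}^{\perp}(F^{\perp})$
in $\Db{X}$, so that $T^{\perp} = F^{\perp}$.
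This is the category used in \cite{Kawamata} (see Remark~\ref{remarks} (1)).

\begin{Thm}[\cite{Kawamata} Theorem 5.1]\label{main}
Let $L$ and $F$ be coherent sheaves on a Gorenstein projective variety $X$, with $L$ MCM and $F$ perfect.
Put $R = \End(F)$, and let $T$ be the subcategory generated by $F$.
Suppose that:

\begin{enumerate}
\item[(a)] $\Hom(F,F[p]) = 0$ for $p \ne 0$.

\item[(b)] $F$ is $R$-flat.

\item[(c)] $\Hom_{\Dsg(X)}(L,A) = 0$ implies $A \cong 0$ in $\Dsg(X)$.

\item[(d)] $L \in T$.
\end{enumerate}

\noindent
Then:

\begin{enumerate}
\item $T$ is equivalent to $\DR$, where $\mathrm{mod}\text{-}R$ denotes finitely generated right modules.

\item $\Db{X} = \langle T^{\perp},T \rangle$.

\item $T^{\perp} \subset \Perf(X)$.

\item The category $T^{\perp}$ is two-sided saturated.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) and (2).
This is the usual tilting argument, and it uses only (a) and (b).
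Since $F$ is $R$-flat and perfect, we have functors
\[
\Phi = - \otimes_R F: \DR \to \Db{X}, \qquad \Psi = R\Hom(F,-): \Db{X} \to \DR.
\]
By flatness $\Hom(F,-)$ preserves injectives, so the tensor-Hom adjunction makes $\Psi$ right adjoint to $\Phi$.

The unit $M \to \Psi\Phi(M)$ is an isomorphism for $M = R$ by (a), hence for bounded complexes of finite free
modules.
Both functors change degrees by a bounded amount.
Therefore, in any given degree, the cohomologies of $M$ and $\Psi\Phi(M)$ are unchanged when $M$ is replaced
by a long enough truncation of a free resolution.
Thus the unit is always an isomorphism.
It follows that $\Phi$ is fully faithful, and that the cone of the counit $\Phi\Psi(A) \to A$ lies in
$\operatorname{Ker}\Psi = T^{\perp}$.
The image of $\Phi$ is contained in $T$ by adjunction.
If $A \in T$, then the cone lies in $T \cap T^{\perp} = 0$, so the essential image is all of $T$.

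\vskip 1pc

(3) If $A \in T^{\perp}$, then $\Hom(L,A[p]) = 0$ for all $p$ by (d).
Lemma~\ref{stable} and (c) give $A[p] \cong 0$ in $\Dsg(X)$ for large $p$, i.e., $A$ is perfect.

\vskip 1pc

(4) {\em The kernel.}
Let $F^{\vee} = R\cHom(F,\cO_X)$, and define $K \in \Db{X \times X}$ by the triangle
\[
F^{\vee} \boxtimes_R F \xrightarrow{\ \mathrm{ev}\ } \cO_{\Delta} \to K \to (F^{\vee} \boxtimes_R F)[1].
\]
By the projection formula, the evaluation morphism $\mathrm{ev}$ induces the counit on integral functors.
Thus $\Xi := \Theta_K$ fits into functorial triangles
\begin{equation}\label{triangle}
\Phi\Psi(A) \to A \to \Xi(A) \to \Phi\Psi(A)[1].
\end{equation}

Let us spell this out on complexes.
For a quasi-coherent sheaf $G$ with a right $R$-action, the sheaf $G \boxtimes_R F$ has sections
$G(U) \otimes_R F(U')$ on a product $U \times U'$ of affine open sets.
By (b), it is exact in $G$, and a \v{C}ech complex gives $R^ip_{2*}(G \boxtimes_R F) = H^i(X,G) \otimes_R F$.
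As $X$ is Gorenstein, $\cO_X$ has a finite resolution $I$ by quasi-coherent injectives.
Then $\mathrm{ev}$ is the map $\cHom(F,I) \boxtimes_R F \to \Delta_*I$, $\phi \otimes s \mapsto \phi(s)$.
For a resolution $V$ of $A$, the complex of injectives $J = V \otimes I$ represents $A$, and
$p_{2*}(p_1^*V \otimes \mathrm{ev})$ is the evaluation $\Hom(F,J) \otimes_R F \to J$.
This computes the derived functors, since the terms of $\cHom(F,J)$ are flasque and both $p_{2*}$ and
$\Hom(F,-)$ have finite cohomological dimension.

By (\ref{triangle}) and the proof of (2), $\Xi$ is the projection to $T^{\perp}$.
Namely, it is left adjoint to the inclusion of $T^{\perp}$, it is isomorphic to the identity on $T^{\perp}$,
and it vanishes on $T$.

\smallskip

{\em $K$ is perfect.}
For a closed point $x$, the derived restriction of $K$ to $\{x\} \times X$ is $\Xi(\cO_x) \in T^{\perp}$,
which is perfect by (3).
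Hence the derived fiber of $K$ at every closed point $(x,y)$ is bounded.
This means that the minimal free resolution of the stalk $K_{(x,y)}$ is finite.

\smallskip

{\em Representability.}
Representable functors on $T^{\perp}$ are of finite type by (3).
Conversely, let $H$ be a functor of finite type on $T^{\perp}$.
Then $H\Xi$ is of finite type on $\Db{X}$, and $H\Xi \cong (H\Xi)\Theta_K$.
By Proposition~\ref{kernel}, $H\Xi$ is represented by some $B \in \Db{X}$.
If $H$ is contravariant, then $B \in T^{\perp}$ because $H\Xi$ vanishes on $T$, and $B$ represents $H$.
If $H$ is covariant, then $H(A) \cong \Hom(B,A) \cong \Hom(\Xi(B),A)$ for $A \in T^{\perp}$, and
$\Xi(B)$ represents $H$.
\end{proof}

\begin{Rem}\label{remarks}
(1) In \cite{Kawamata}, $T$ is obtained as $T' \cap \Db{X}$, where $T'$ is the localizing subcategory of
$D(\mathrm{Qcoh}(X))$ generated by $F$.
This intersection is left orthogonal to $F^{\perp}$.
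It contains each $\Phi(M)$, which is a bounded above complex of direct sums of copies of $F$.
Hence it equals our $T$.

(2) Both components are admissible (cf.\ \cite{KPS} \S2.3).
Indeed $\Hom(-,A)$ is of finite type on $T^{\perp}$ for any $A \in \Db{X}$, so $T^{\perp}$ is right admissible.
Its right orthogonal is $T \otimes \omega_X$ by Serre duality.
Thus $T \otimes \omega_X$ is left admissible, and so is $T$.

(3) In \cite{Kawamata}, the covariant case is reduced to the contravariant one by using
$- \otimes \omega_X[n]$ as a Serre functor of $T^{\perp}$.
This functor need not preserve $T^{\perp}$, as one sees for $X = \mathbf{P}^1$ and $F = L = \cO_X$.
The reduction can be repaired with $\Xi(- \otimes \omega_X^{-1})[-n]$, but it is not needed above.
\end{Rem}

\section{Application to a $3$-fold with an ordinary double point}

The completed local ring of a $3$-dimensional ODP is $S = k[[x,y,z,w]]/(xy-zw)$.
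We use the following classical facts.
The ideals $\fp_1 = (x,z)$ and $\fp_2 = (x,w)$ represent the two generators of the class group
$\mathrm{Cl}(S) \cong \mathbf{Z}$.
The blowing up of a non-principal divisorial ideal is a small resolution with exceptional curve
$\mathbf{P}^1$, and the degree on this curve gives an isomorphism $\mathrm{Cl}(S) \cong \mathbf{Z}$.
In particular, a non-$\mathbf{Q}$-factorial ODP has a projective small resolution.

\begin{Thm}[\cite{Kawamata} Theorem 6.1]\label{ODP}
Let $X$ be a projective $3$-fold which is smooth except for one non-$\mathbf{Q}$-factorial ODP $P$,
and let $f: Y \to X$ be a projective small resolution with exceptional curve $l$.
Let $D_1,D_2$ be divisors on $Y$ with $(D_1,l) = 1$ and $(D_2,l) = -1$, and put $L_i = f_*\cO_Y(-D_i)$.
Suppose that, for all $i,j$ and $p > 0$,
\[
\dim \Hom(L_i,L_j) = \delta_{ij}, \qquad H^p(X,f_*\cO_Y(D_i-D_j)) = 0.
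\]
Then there are non-split extensions
\begin{equation}\label{extensions}
0 \to L_2 \to F_1 \to L_1 \to 0, \qquad 0 \to L_1 \to F_2 \to L_2 \to 0
\end{equation}
with the $F_i$ locally free of rank $2$, such that $L = L_1 \oplus L_2$ and $F = F_1 \oplus F_2$ satisfy
all the hypotheses of Theorem~\ref{main}, and
\[
R = \End(F) \cong \begin{pmatrix} k & kt \\ kt & k \end{pmatrix} \bmod t^2.
\]
\end{Thm}

\begin{proof}
Since $f$ is small, the $L_i$ are reflexive and $\cHom(L_i,L_j) = f_*\cO_Y(D_i-D_j)$.
So the assumption reads
\begin{equation}\label{simple}
R\Gamma(X,\cHom(L_i,L_j)) \cong k^{\delta_{ij}}.
\end{equation}
After exchanging $z$ and $w$ if necessary, the completion of $L_i$ at $P$ is isomorphic to $\fp_i$.
As $S/\fp_i$ is regular of dimension $2$, the module $\fp_i$ has depth $3$, and $L$ is MCM.

\begin{Lem}\label{local}
For $i \ne j$, there is an exact sequence $0 \to \fp_j \to S^2 \to \fp_i \to 0$, and we have
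$\Ext^1_S(\fp_i,\fp_j) \cong k$ and $\Ext^1_S(\fp_i,\fp_i) = 0$.
\end{Lem}

\begin{proof}
By symmetry let $i = 1$.
The annihilator of $z$ in $S/(x) = k[[y,z,w]]/(zw)$ is $(w)$.
Hence the kernel of $(x,z): S^2 \to \fp_1$ is $\fp_2$, embedded by $b \mapsto (-bz/x,b)$.
For a non-zero ideal $N$, we obtain
\[
\Ext^1_S(\fp_1,N) = \{c \in \mathrm{Frac}(S) \mid c\,\fp_2 \subset N\}/(N + (z/x)N).
\]
For $N = \fp_2$ this is $S/(x,w,z,y) = k$, because $S$ is normal.
Let $N = \fp_1$.
The condition $cx \in \fp_1$ says that $c = a + bz/x$ with $a,b \in S$, and the condition
$cw = aw + by \in \fp_1$ says that $(a,b)$ is a multiple of $(y,-w)$ over $S/\fp_1 = k[[y,w]]$.
Since $y - wz/x = 0$, we get $c \in \fp_1 + (z/x)\fp_1$.
\end{proof}

We return to $X$.
The sheaves $\cExt^1(L_i,L_j)$ are supported at $P$, so they are given by the lemma.
The map $\Ext^1(L_i,L_j) \to H^0(X,\cExt^1(L_i,L_j))$ is surjective because $H^2(X,\cHom(L_i,L_j)) = 0$.
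Thus the sequences in the lemma are completions of global extensions (\ref{extensions}).
The $F_i$ are locally free while the $L_i$ are not, so the extensions do not split.

\vskip 1pc

(a) We apply $\cHom(-,L_j)$ to the first extension.
By the lemma, we get exact sequences
\[
\begin{split}
&0 \to \cO_X \to \cHom(F_1,L_1) \to \cHom(L_2,L_1) \to 0, \\
&0 \to \cHom(L_1,L_2) \to \cHom(F_1,L_2) \to \cO_X \to \cO_P \to 0,
\end{split}
\]
where $\cO_P$ is the skyscraper sheaf, and similarly for $F_2$.
Then (\ref{simple}) gives $R\Hom(F_i,L_j) \cong k^{\delta_{ij}}$.
Hence $R\Hom(F_i,F_j) \cong k$ for all $i,j$.

\vskip 1pc

(b) and (d).
It follows that $R$ has a basis consisting of the identities of the $F_i$ and the composites
$t_i: F_i \to L_i \to F_j$ ($j \ne i$).
We have $t_1t_2 = t_2t_1 = 0$, which is the stated description of $R$.
Put $t = t_1 + t_2$.
Then $tR$ is the radical of $R$, and $\cdots \xrightarrow{t} R \xrightarrow{t} R$ is a free resolution of $R/tR$.
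Its tensor product with $F$ is $\cdots \xrightarrow{t} F \xrightarrow{t} F$, which is a resolution of $L$
by (\ref{extensions}).
Thus $\Tor_1^R(-,F)$ vanishes on the simple modules, so that $F$ is flat, and $L = \Phi(R/tR) \in T$.

\vskip 1pc

(c) Suppose that $\Hom_{\Dsg(X)}(L,A) = 0$.
We have $L \cong L[1]$ in $\Dsg(X)$ by (\ref{extensions}), so $\Hom(L,A[p]) = 0$ for large $p$ by
Lemma~\ref{stable}.
The sheaves $\cExt^p(L,A)$ are supported at $P$ for large $p$, hence they also vanish for large $p$ by the
local-to-global spectral sequence.
Thus $R\Hom_S(\fp_1,\hat A)$ is bounded, where $\hat A$ is the completion of $A$ at $P$.
Then $R\Hom_S(S/\fp_1,\hat A)$ is bounded, and so is $R\Hom_S(k,\hat A)$ by the Koszul resolution of $k$ over
$S/\fp_1 = k[[y,w]]$.
Put $\hat A^{\vee} = R\Hom_S(\hat A,S)$.
Since $S$ is Gorenstein, we have $\hat A \cong \hat A^{\vee\vee}$ and
\[
R\Hom_S(k,\hat A) \cong R\Hom_S(k \otimes^L_S \hat A^{\vee},S) \cong (k \otimes^L_S \hat A^{\vee})^*[-3].
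\]
Therefore $\hat A^{\vee}$ is perfect, and so is $\hat A$.
As $X$ is smooth outside $P$, we conclude that $A \cong 0$ in $\Dsg(X)$.
\end{proof}

\begin{Rem}
The $L_i$ are the images under $\Phi$ of the two simple $R$-modules.
Hence the admissible subcategory $T \cong \DR$ is the smallest triangulated subcategory containing
$L_1$ and $L_2$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{BS}
Balmer, Paul; Schlichting, Marco.
{\em Idempotent completion of triangulated categories}.
J. Algebra 236 (2001), 819--834.

\bibitem{BvdB}
Bondal, Alexei; Van den Bergh, Michel.
{\em Generators and representability of functors in commutative and noncommutative geometry}.
Mosc. Math. J. 3 (2003), 1--36.

\bibitem{Buchweitz}
Buchweitz, Ragnar-Olaf.
{\em Maximal Cohen-Macaulay modules and Tate cohomology}.
Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{DW}
Donovan, Will; Wemyss, Michael.
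{\em Noncommutative deformations and flops}.
Duke Math. J. 165 (2016), 1397--1474.

\bibitem{Freyd}
Freyd, Peter.
{\em Stable homotopy}.
Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 121--172.

\bibitem{KPS}
Kalck, Martin; Pavic, Nebojsa; Shinder, Evgeny.
{\em Obstructions to semiorthogonal decompositions for singular threefolds I: K-theory}.
arXiv:1910.09531.

\bibitem{Kawamata}
Kawamata, Yujiro.
{\em Semi-orthogonal decomposition of a derived category of a $3$-fold with an ordinary double point}.
arXiv:1903.00801.

\bibitem{BaseChange}
Kuznetsov, Alexander.
{\em Base change for semiorthogonal decompositions}.
Compositio Math. 147 (2011), 852--876.

\bibitem{Simultaneous}
Kuznetsov, Alexander.
{\em Simultaneous categorical resolutions}.
arXiv:2101.06943.

\bibitem{KS}
Kuznetsov, Alexander; Shinder, Evgeny.
{\em Categorical absorptions of singularities and degenerations}.
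arXiv:2207.06477.

\bibitem{Neeman}
Neeman, Amnon.
{\em The category $[\mathcal{T}^c]^{\mathrm{op}}$ as functors on $\mathcal{T}^b_c$}.
arXiv:1806.05777.

\bibitem{Orlov}
Orlov, Dmitri.
{\em Triangulated categories of singularities and D-branes in Landau-Ginzburg models}.
Proc. Steklov Inst. Math. 246 (2004), 227--248.

\bibitem{Rouquier}
Rouquier, Rapha\"el.
{\em Dimensions of triangulated categories}.
J. K-Theory 1 (2008), 193--256.

\bibitem{ST}
Seidel, Paul; Thomas, Richard.
{\em Braid group actions on derived categories of coherent sheaves}.
Duke Math. J. 108 (2001), 37--108.

\end{thebibliography}
\end{document}
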